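\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqdist}{\stackrel{d}{=}}
\newcommand{\gest}{\ge_{\mathrm{st}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp lower bounds for Wald statistics at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a singular point of the tested constraint, the limit of the Wald statistic is determined by a homogeneous polynomial of some degree $d$ and a covariance matrix. By a theorem of Pillai and Meng, the limit is $\chi^2_1/d^2$ when the polynomial is a product of real linear forms. We show that this law is extremal. For every quadratic form, the limit stochastically dominates $\chi^2_1/4$, which proves a conjecture of Drton and Xiao. In every degree $d\ge3$ the corresponding stochastic bound is false, but it remains true for negative moments. As a consequence, products of real linear forms are the only polynomials for which the limit is a multiple of $\chi^2_1$.
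\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a homogeneous polynomial $f\in\R[x_1,\dots,x_k]$ of degree $d\ge1$ and a random vector $X\sim\ND_k(0,\Sigma)$, where $\Sigma$ is positive semidefinite. This paper asks how small the random variable
\begin{equation}\label{eq:wald}
W_{f,\Sigma}=\frac{f(X)^2}{(\nabla f(X))^T\Sigma\,\nabla f(X)}
\end{equation}
can be. We assume throughout that $f$ does not vanish identically on the range of $\Sigma$, which is exactly what is needed for the ratio to be defined. The law of $W_{f,\Sigma}$ is the large-sample limit of the Wald statistic for a constraint whose Taylor expansion at the true parameter starts with $f$. Degree one is the regular case and gives $\chi^2_1$. Higher degrees occur at singular points, as they arise in tests of collapsibility or of tetrad constraints.

Glonek \cite{glonek} found that $W_{f,\Sigma}\sim\chi^2_1/4$ for $f=x_1x_2$, whatever the covariance matrix. Drton and Xiao \cite{dx} obtained the law $\chi^2_1/d^2$ for all bivariate monomials and conjectured it for monomials in any number of variables. This was proved by Pillai and Meng \cite{pm}. Let us say that $f$ \emph{splits} if its restriction to the range of $\Sigma$ is a product of real linear forms. Since Pillai and Meng allow singular covariance matrices, their theorem may be applied to the vector of linear factors, and it then reads
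\begin{equation}\label{eq:pm}
f\text{ splits}\quad\Longrightarrow\quad W_{f,\Sigma}\sim\frac1{d^2}\chi^2_1.
\end{equation}
Liu \cite{liu} recently expressed \eqref{eq:pm} as a Beta law for a random angle, extended it to infinite hyperplane arrangements, and proved converse statements on the weights of an arrangement. For polynomials that do not split, upper bounds of chi-square type are given by Drton and Xiao \cite{dx} and by Dufour, Renault and Zinde-Walsh \cite{drz}.

Lower bounds have been harder to come by. Drton and Xiao \cite[Section 3.3]{dx} made the second conjecture that $W_{f,\Sigma}$ stochastically dominates $\chi^2_1/4$ for every quadratic form $f(x)=x^TAx$. They verified it for $k=2$, when the eigenvalues of $A\Sigma$ have one sign, and when they have a common absolute value. We know of no later progress on it. The obstacle is that eigenvalues of opposite signs cancel in the numerator of \eqref{eq:wald} while they accumulate in the denominator. Our main result settles the conjecture, together with its cases of equality.

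\begin{theorem}\label{thm:main}
For every quadratic form $f$ and every positive semidefinite matrix $\Sigma$,
\[
\Prob(W_{f,\Sigma}>t)\ \ge\ \Prob\bigl(\tfrac14\chi^2_1>t\bigr),\qquad t>0.
\]
Equality holds for all $t$ if $f$ splits. Otherwise, the inequality is strict for every $t>0$.
\end{theorem}

In view of \eqref{eq:pm}, one would next hope that $\chi^2_1/d^2$ is a stochastic lower bound in every degree. It is not, and Theorem~\ref{thm:main} covers the only singular degree in which such a bound holds.

\begin{theorem}\label{thm:counter}
For every $d\ge3$, there is a homogeneous polynomial $f$ of degree $d$ in at most four variables for which $W_{f,I}$ does not stochastically dominate $\chi^2_1/d^2$.
\end{theorem}

A weaker comparison does hold in all degrees, and it suffices to reverse the implication \eqref{eq:pm}.

\begin{theorem}\label{thm:converse}
For every homogeneous polynomial $f$ of degree $d$ and every positive semidefinite matrix $\Sigma$,
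\begin{equation}\label{eq:moments}
\E\bigl[W_{f,\Sigma}^{-p/2}\bigr]\ \le\ \E\bigl[(\chi^2_1/d^2)^{-p/2}\bigr],\qquad 0<p<1.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ splits;
\item[(ii)] $W_{f,\Sigma}\sim c\chi^2_1$ for some $c>0$;
\item[(iii)] equality holds in \eqref{eq:moments} for some $p\in(0,1)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:angles} rewrites $W_{f,\Sigma}$ in terms of an angle. In Section~\ref{sec:quad}, we prove a stronger, spherical version of Theorem~\ref{thm:main} and extend the bound to nonzero means. The proof depends on an inequality for a one-dimensional integral, to which Section~\ref{sec:integral} is devoted. Theorems~\ref{thm:counter} and~\ref{thm:converse} are proved in Section~\ref{sec:higher}, and Section~\ref{sec:conclusion} lists questions that remain.

\section{Wald statistics and angles}\label{sec:angles}

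Write $\Sigma=BB^T$ with $B$ of full column rank. By the chain rule, $W_{f,\Sigma}\eqdist W_{f\circ B,I}$; compare \cite[Section 3.1]{dx}. We may thus assume that $\Sigma=I$ and $f\ne0$, and we write $W_f=W_{f,I}$. If $k=1$, then $f$ splits and $W_f=X^2/d^2$, so let $k\ge2$.

Decompose $X=RU$, where $R^2\sim\chi^2_k$ is independent of the uniformly distributed unit vector $U$. Let
\[
C_f(x)=\frac{(x^T\nabla f(x))^2}{\|x\|^2\,\|\nabla f(x)\|^2}
\]
be the squared cosine of the angle between $x$ and the gradient. Euler's identity $x^T\nabla f(x)=d\,f(x)$ gives
\begin{equation}\label{eq:polar}
d^2\,W_f=R^2\,C_f(U),\qquad\text{whereas}\qquad R^2U_1^2\sim\chi^2_1.
\end{equation}
Hence, it is natural to compare $C_f(U)$ with $U_1^2\sim\operatorname{Beta}(1/2,(k-1)/2)$. The two have the same law when $f$ splits (Liu \cite{liu}).

We will use the following standard formula, which expresses the density of the angular Gaussian distribution. If $B$ is invertible and $\psi\ge0$ is homogeneous of degree zero, then
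\begin{equation}\label{eq:change}
\E[\psi(U)]=|\det B|\;\E\bigl[\psi(BU)\,\|BU\|^{-k}\bigr].
\end{equation}

\section{Quadratic forms}\label{sec:quad}

\subsection{A lower bound on the sphere}

For $f(x)=x^TAx$ with $A$ symmetric, $C_f(U)=(U^TAU)^2/\|AU\|^2$.

\begin{theorem}\label{thm:sphere}
If $f\neq0$ is a quadratic form in $k\ge2$ variables, then
\[
\Prob(C_f(U)>u)\ \ge\ \Prob(U_1^2>u),\qquad 0<u<1.
\]
Unless $f$ splits, the inequality is strict for every $u\in(0,1)$.
\end{theorem}

Theorem~\ref{thm:main} follows by conditioning on $R$ in \eqref{eq:polar}, with \eqref{eq:pm} giving equality when $f$ splits.

Our proof treats the two extreme eigenvalues of $A$ differently from the others. For the two corresponding coordinates we integrate out a polar angle, as Drton and Xiao \cite{dx} do in the bivariate case. What remains is a one-dimensional integral, which we describe first. Let
\begin{equation}\label{eq:generic}
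1\ge\lambda_1>\lambda_2>\dots>\lambda_k\ge-1,\qquad \lambda_1>0>\lambda_k,\qquad \lambda_j\ne0\text{ for all }j.
\end{equation}
Put $J=\{2,\dots,k-1\}$ and $\ell_j(s)=1-\lambda_js$. Let $D$ be the open interval on which $\ell_j>0$ for all $j\in J$, and let $\Pi=\prod_{j\in J}\ell_j$. Given $\tau>1$ and positive numbers $y=(y_j)_{j\in J}$ with sum less than one, define
\[
\rho=1-\sum_{j\in J}y_j,\qquad m=\sum_{j\in J}\lambda_jy_j,\qquad
Q(s)=\tau(1-ms)-\sum_{j\in J}\frac{y_j}{\ell_j(s)},
\]
and
\begin{equation}\label{eq:N}
N_+(s)=\frac{Q(s)\ell_1(s)^2-\rho}{\tau-1},\qquad
N_-(s)=\frac{Q(s)\ell_k(s)^2-\rho}{\tau-1}.
\end{equation}
Note that $N_\pm(0)=1$, and that $1-ms=\rho+\sum_{j\in J}y_j\ell_j(s)$ is positive on $D$. The integral in question is
\begin{equation}\label{eq:I}
\mathcal I(\tau,y)=\frac1\pi\int_{D\cap\{N_+N_-<0\}}
\frac{(1-ms)^{1-k/2}}{|s|\sqrt{-\Pi(s)N_+(s)N_-(s)}}\dd s .
\end{equation}
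Finally, let $\eta(v)=v-\log(1+v)$, which is positive and increasing for $v>0$, and let $\delta_\tau=1-\tau^{-1/3}$.

\begin{proposition}\label{prop:key}
If $Q(1/\lambda_1)\ne0$, then
\[
\mathcal I(\tau,y)\ \ge\ \exp\bigl\{(k/2-1)\,\eta(|m|\delta_\tau)\bigr\}\ \ge\ 1.
\]
\end{proposition}

For given $y$, the hypothesis excludes at most one value of $\tau$. We defer the proof to Section~\ref{sec:integral}.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
After a rotation and a scaling, $A$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_k$ in $[-1,1]$. If $A$ is semidefinite, we may take $\lambda_1=1$ and $\lambda_k\ge0$. Then $C_f(U)\ge U^TAU\ge U_1^2$, as in \cite[Section 3.3]{dx}. If $f$ does not split, then $\lambda_2>0$ and the event $\{U_1^2\le u<U^TAU\}$ has positive probability. This settles the semidefinite case.

Now let $A$ be indefinite, and assume at first that \eqref{eq:generic} holds. Define
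\[
T_s(x)=\frac{\|x\|^2}{\|x-sAx\|^2},\qquad
\omega(\tau)=\frac{\sqrt u}{\pi\sqrt{1-1/\tau-u}}\quad\text{for }\tau>\frac1{1-u},
\]
and $\omega(\tau)=0$ otherwise. For a unit vector $x$,
\[
1-\frac1{T_s(x)}-u=2s\,x^TAx-s^2\|Ax\|^2-u .
\]
This quadratic in $s$ has maximum $C_f(x)-u$. If the maximum is positive, the two roots have the same sign and product $u/\|Ax\|^2$. Since $\int_a^b s^{-1}[(s-a)(b-s)]^{-1/2}\dd s=\pi/\sqrt{ab}$ for $0<a<b$, the integral $\int_\R\omega(T_s(x))\dd s/|s|$ equals one if $C_f(x)>u$ and zero otherwise. Therefore,
\begin{equation}\label{eq:indicator}
\Prob(C_f(U)>u)\ \ge\ \int_D\E[\omega(T_s(U))]\,\frac{\mathrm ds}{|s|}.
\end{equation}

Fix $s\in D$ such that $\ell_1^2$ and $\ell_k^2$ are distinct and nonzero; this omits finitely many points. We apply \eqref{eq:change} with
\[
B=\operatorname{diag}\bigl(|\ell_1|^{-1},\ell_2^{-1/2},\dots,\ell_{k-1}^{-1/2},|\ell_k|^{-1}\bigr),
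\qquad \det B=\frac1{|\ell_1\ell_k|\sqrt\Pi}.
\]
Let $y_j=U_j^2$ for $j\in J$. Then $(U_1,U_k)=\sqrt\rho\,(\cos\Psi,\sin\Psi)$, where $\Psi$ is uniform on $[0,2\pi]$ and independent of $y$. The vector $x=BU$ satisfies
\[
\|x-sAx\|^2=1-ms,\qquad
\|x\|^2=\rho\Bigl(\frac{\cos^2\Psi}{\ell_1^2}+\frac{\sin^2\Psi}{\ell_k^2}\Bigr)+\sum_{j\in J}\frac{y_j}{\ell_j}.
\]
Given $y$, the variable $T_s(x)$ thus has an arcsine distribution. Its endpoints $\tau_\pm$ satisfy
\[
\tau-\tau_+=\frac{(\tau-1)N_+}{(1-ms)\ell_1^2},\qquad
\tau-\tau_-=\frac{(\tau-1)N_-}{(1-ms)\ell_k^2}.
\]
Its density at $\tau>1$ is therefore
\[
\frac{(1-ms)\,|\ell_1\ell_k|}{\pi(\tau-1)\sqrt{-N_+N_-}}
\]
if $N_+N_-<0$, and zero otherwise. When $T_s(x)=\tau$, we have $\|x\|^{-k}=\tau^{-k/2}(1-ms)^{-k/2}$. Inserting these expressions in \eqref{eq:indicator} and using Tonelli's theorem, we obtain
\[
\Prob(C_f(U)>u)\ \ge\ \int_1^\infty\omega(\tau)\,\frac{\tau^{-k/2}}{\tau-1}\,\E[\mathcal I(\tau,y)]\dd\tau .
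\]
By Proposition~\ref{prop:key},
\begin{equation}\label{eq:quant}
\Prob(C_f(U)>u)\ \ge\ \int_1^\infty\omega(\tau)\,\frac{\tau^{-k/2}}{\tau-1}\,
\E\bigl[e^{(k/2-1)\eta(|m|\delta_\tau)}\bigr]\dd\tau,
\qquad m=\sum_{j\in J}\lambda_jU_j^2 .
\end{equation}

Any indefinite $A$ is a limit of matrices that satisfy \eqref{eq:generic}. The left-hand side of \eqref{eq:quant} converges along such a sequence, because $(x^TAx)^2-u\|x\|^2\|Ax\|^2$ is a nonzero polynomial and so $\Prob(C_f(U)=u)=0$. By Fatou's lemma, \eqref{eq:quant} holds for all indefinite $A$.

The substitution $1-1/\tau=u/\cos^2\phi$ gives
\[
\int_1^\infty\omega(\tau)\,\frac{\tau^{-k/2}}{\tau-1}\dd\tau
=\frac2\pi\int_0^{\arccos\sqrt u}\Bigl(1-\frac u{\cos^2\phi}\Bigr)^{k/2-1}\dd\phi
=\Prob(U_1^2>u),
\]
where the last step uses $U_1^2=\rho\cos^2\Psi$ and $\Prob(\rho>v)=(1-v)^{k/2-1}$ for $0<v<1$. The expectation in \eqref{eq:quant} is at least one, and the claimed inequality follows. An indefinite form that does not split has rank at least three. In that case $k\ge3$ and $m\neq0$ almost surely, so the expectation exceeds one for all $\tau>1$.
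\end{proof}

\subsection{Nonzero means}

If the true parameter approaches a singular point at rate $n^{-1/2}$, then the normal vector in \eqref{eq:wald} acquires a mean. The lower bound is unaffected, and $f$ need not even be homogeneous. We write $\gest$ for stochastic domination.

\begin{corollary}\label{cor:mean}
Let $f$ be any polynomial of degree at most two, and let $X\sim\ND_k(\theta,\Sigma)$ be such that $f(X)$ is not almost surely constant. Then
\[
\frac{f(X)^2}{(\nabla f(X))^T\Sigma\,\nabla f(X)}\ \gest\ \tfrac14\chi^2_1 .
\]
\end{corollary}

\begin{proof}
Standardizing $X$, diagonalizing and completing squares, we may write four times the ratio as
\[
\frac{\bigl(\sum_j\lambda_jV_j+\sqrt2\,b\,(Z+Z')+c\bigr)^2}{\sum_j\lambda_j^2V_j+b^2}.
\]
Here the $V_j$ are noncentral $\chi^2_1$ variables, $Z$ and $Z'$ are standard normal, and all are independent. Each $V_j$ is a Poisson mixture of central chi-square variables. We condition on the Poisson variables and on $Z'$. It then suffices to treat
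\begin{equation}\label{eq:shifted}
\frac{\bigl(\sum_j\lambda_jZ_j^2+\sqrt2\,bZ+c\bigr)^2}{\sum_j\lambda_j^2Z_j^2+b^2}
\end{equation}
with independent standard normal $Z_j$, a new constant $c$, and possibly repeated $\lambda_j$.

Append to the list of the $\lambda_j$ the values $b/\sqrt{2n}$, $-b/\sqrt{2n}$ and $c/n$, each $n$ times, and let $f_n$ be the diagonal quadratic form with these coefficients. By the central limit theorem and the law of large numbers, $4W_{f_n}$ converges in distribution to \eqref{eq:shifted}. Theorem~\ref{thm:main} applies to each $f_n$, and stochastic domination is preserved under weak limits.
\end{proof}

\section{The integral inequality}\label{sec:integral}

To prove Proposition~\ref{prop:key}, we keep only the two intervals of integration in \eqref{eq:I} that are nearest to the origin. Their four endpoints determine a probability measure with mean zero, and we apply Jensen's inequality to the rest of the integrand. Further real zeros of $N_\pm$ are harmless by concavity. Each of $N_\pm$ may also have a pair of nonreal zeros, and the next two lemmas are designed to handle these.

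\subsection{Two lemmas}

Arguments of points in the upper half-plane are taken in $(0,\pi)$. If $\Im r>0$, then $\arg(r-a)$ is an increasing function of $a\in\R$.

\begin{lemma}\label{lem:measure}
Let $a_{-2}<a_{-1}<0<a_1<a_2$ and $N_0(s)=\prod_i(1-s/a_i)$. Then
\[
\mu(\mathrm ds)=\frac{\mathrm ds}{\pi|s|\sqrt{-N_0(s)}},\qquad s\in(a_{-2},a_{-1})\cup(a_1,a_2),
\]
is a probability measure with mean zero. Moreover, $\int\log g\dd\mu\le0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $g$ is positive and concave on $(a_{-2},a_2)$, and $g(0)=1$;
\item[(b)] $g(s)=|1-s/r|^2$, where $\Im r>0$ and $3\arg(r-a_1)+\arg(r-a_2)\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(z)=\prod_i(1-z/a_i)^{-1/2}$, with principal branches. This function extends analytically to the complement of the two closed intervals, and it is $O(|z|^{-2})$ at infinity. Its boundary values from above on the intervals are $\mathrm i\operatorname{sign}(s)(-N_0(s))^{-1/2}$. Cauchy's formula gives
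\[
\varphi(z)=\int\frac{s}{s-z}\,\mu(\mathrm ds).
\]
Taking $z=0$ shows that $\mu$ has mass one, and letting $z\to\infty$ shows that it has mean zero. Case (a) is now Jensen's inequality.

In case (b), let $z=vr$ with $v\ge1$. Then
\[
\arg\varphi(z)=\pi-\frac12\sum_i\arg(z-a_i)=\pi-\frac12\sum_i\arg(r-a_i/v).
\]
Three of the four numbers $a_i/v$ are at most $a_1$, and the fourth is at most $a_2$. Hence, the last sum lies in $(0,\pi]$, and $\Re\varphi(z)\le0$. It follows that
\[
\frac{\mathrm d}{\mathrm dv}\int\log\Bigl|1-\frac s{vr}\Bigr|\,\mu(\mathrm ds)=-\frac1v\Re\varphi(vr)\ge0 .
\]
The integral tends to zero as $v\to\infty$, so it is nonpositive at $v=1$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $h(s)=(s-a)(s-r)(s-\bar r)$ with $a\in\R$ and $\Im r>0$. If $h(b_1)\ge h(b_2)$ for some $a<b_1<b_2$, then
\[
3\arg(r-a)+\arg(r-b_2)\le\pi .
\]
\end{lemma}

\begin{proof}
The derivative $h'$ is positive at $a$ and negative somewhere in $(b_1,b_2)$. Thus $h$ has a local maximum in $(a,b_2)$. After an increasing affine change of variable, $a=0$ and the local maximum is at $1$. As $h(0)=0$, there is a $b>1$ with
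\[
h(s)=(s-1)^2(s-b)+b=s\bigl(s^2-(b+2)s+2b+1\bigr).
\]
We have $h\le h(b)$ on $(-\infty,b]$, and $h$ is strictly increasing on $[b,\infty)$. The hypothesis therefore forces $b_2\le b$.

From $2\Re r=b+2$ and $|r|^2=2b+1$, we find $|r-2|=1$. Write $r=2+e^{\mathrm i\beta}$ with $0<\beta<\pi$. Then $b=2+2\cos\beta$ and
\[
\arg(r-b_2)\le\arg(r-b)=\pi-\beta .
\]
Finally, $\arg r\le\beta/3$, because
\[
\frac{\mathrm d}{\mathrm d\beta}\arg(2+e^{\mathrm i\beta})=\frac{1+2\cos\beta}{5+4\cos\beta}\le\frac13 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Write $\nu_j=1/\lambda_j$ and $D=(\nu_-,\nu_+)$, where the endpoints may be infinite. Then $\nu_-<\nu_k<0<\nu_1<\nu_+$. The function $Q$ is concave on $D$, and $Q(0)>0$. The rational functions $Q$, $N_+$ and $N_-$ have simple poles at the points $\nu_j$, $j\in J$. They tend to $-\infty$ when a pole is approached from the side of the origin, and to $+\infty$ from the other side.

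\medskip\noindent\emph{Step 1: removing the negative poles of $N_+$.}
For each negative pole $\nu_j$, choose a zero of $N_+$ between $\nu_j$ and the next negative pole to its right, or between $\nu_j$ and $0$ if there is no such pole. These zeros exist by the sign pattern just described and $N_+(0)=1$. If $m<0$, then there is at least one negative pole and $N_+(s)\to-\infty$ as $s\to-\infty$. In this case, choose one more zero, to the left of all poles.

Let $L_-(s)$ be the product of the factors $1-s/r$ over the chosen zeros $r$. Let $\Pi_-$ be the product of the $\ell_j$ with $j\in J$ and $\lambda_j<0$, and put $w=\Pi_-/L_-$. Each negative pole has been paired with a zero closer to the origin, so $w$ is positive and nonincreasing on $[0,\infty)$.

Since $N_+(\nu_1)<0$, the function $N_+$ has a smallest positive zero $a_1$, and $a_1<\nu_1$. Define
\[
M_+(s)=\frac{w(s)N_+(s)}{1-s/a_1},\qquad\text{so that }M_+(0)=1.
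\]
The only poles of $M_+$ are the positive $\nu_j$, $j\in J$, and $M_+\to+\infty$ as they are approached from the left. At infinity, $M_+$ is asymptotic to a positive multiple of $s^2$ if $m>0$, and it is $O(|s|)$ if $m\le0$. Consequently,
\begin{equation}\label{eq:partial}
M_+(s)=\alpha_0+\alpha_1s+\alpha_2s^2+\sum_{j\in J:\,\lambda_j>0}\frac{c_j}{\nu_j-s},
\qquad \alpha_2\ge0,\quad c_j>0 .
\end{equation}
In particular, $M_+''\ge0$ and $M_+'''\ge0$ on $(-\infty,\nu_+)$. By \eqref{eq:N},
\begin{equation}\label{eq:H}
H(s):=(s-a_1)M_+(s)=\frac{a_1}{\tau-1}\,w(s)\bigl(\rho-Q(s)\ell_1(s)^2\bigr).
\end{equation}
As $\ell_1^2$ has a double zero at $\nu_1$, we see that $H(\nu_1)>0$ and $H'(\nu_1)\le0$. Hence, $M_+(\nu_1)>0$ and $M_+'(\nu_1)<0$. By convexity,
\begin{equation}\label{eq:positive}
M_+>0\quad\text{on }(-\infty,\nu_1].
\end{equation}

Reversing the signs of $s$ and of all $\lambda_j$ exchanges the roles of $N_+$ and $N_-$. The same construction thus yields the largest negative zero $a_{-1}$ of $N_-$, a polynomial $L_+$ whose zeros are positive zeros of $N_-$, and a function $M_-$. Together,
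\begin{equation}\label{eq:factor}
\Pi N_+N_-=(1-s/a_1)(1-s/a_{-1})\,(M_+L_+)\,(M_-L_-).
\end{equation}

\medskip\noindent\emph{Step 2: the two innermost intervals.}
On $(0,a_1]$ we have $N_+\ge0$, hence $Q>0$. Since $\ell_k>1>\ell_1>0$ there, it follows that $N_->N_+\ge0$. With \eqref{eq:positive}, this shows that $M_+L_+>0$ on $(-\infty,a_1]$.

The product $M_+L_+$ has a zero in $(a_1,\nu_+)$. Indeed, if $\nu_+<\infty$, then $L_+$ has one by construction. If $\nu_+=\infty$, then $\lambda_j<0$ for all $j\in J$, so $Q\ge\tau-1$ on $[0,\infty)$. In that case $N_+(s)>0$ and $M_+(s)<0$ for large $s$, so $M_+$ has a zero.

Let $a_2$ be the smallest zero of $M_+L_+$ in $(a_1,\nu_+)$, and set
\[
K_+=\frac{M_+L_+}{1-s/a_2}.
\]
Then $K_+>0$ on $(-\infty,a_2)$. Define $a_{-2}$ and $K_-$ symmetrically, and let $N_0$ and $\mu$ be as in Lemma~\ref{lem:measure}. The interval $[a_{-2},a_2]$ lies in $D$, and \eqref{eq:factor} reads $\Pi N_+N_-=N_0K_+K_-$. Therefore,
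\[
\mathcal I(\tau,y)\ \ge\ \int(1-ms)^{1-k/2}(K_+K_-)^{-1/2}\dd\mu ,
\]
and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log\mathcal I(\tau,y)\ \ge\ -\Bigl(\frac k2-1\Bigr)\int\log(1-ms)\dd\mu
-\frac12\int\log K_+\dd\mu-\frac12\int\log K_-\dd\mu .
\end{equation}

\medskip\noindent\emph{Step 3: the integrals of $\log K_\pm$ are nonpositive.}
By symmetry, it is enough to consider $K_+$.

Suppose first that $M_+$ has a zero in $(-\infty,\nu_+)$, and let $r\ge a_2$ be the smallest one. By \eqref{eq:partial},
\[
\frac{M_+(s)}{1-s/r}=-r\,\frac{M_+(s)-M_+(r)}{s-r}
=-r\Bigl(\alpha_1+\alpha_2(s+r)+\sum_j\frac{c_j}{(\nu_j-r)(\nu_j-s)}\Bigr).
\]
This function is positive and concave on $(-\infty,r)$ and equals one at the origin. The function $K_+$ is its product with linear factors $1-s/r'$ that have $r'\ge a_2$. Lemma~\ref{lem:measure}(a) applies to every factor.

Suppose now that $M_+>0$ on $(-\infty,\nu_+)$. Then $\nu_+<\infty$ by Step~2, and $a_2$ is a zero of $L_+$. The other linear factors of $L_+$ are covered by Lemma~\ref{lem:measure}(a), so it remains to show that
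\begin{equation}\label{eq:goal}
\int\log M_+\dd\mu\le0 .
\end{equation}
The concave function $Q$ has a unique zero $b$ in $(0,\nu_+)$. From $N_-(a_2)=0$ we get $Q(a_2)>0$, so $a_2<b$. By assumption, $b\ne\nu_1$. Let $b_1<b_2$ be the numbers $b$ and $\nu_1$ in increasing order. Then
\[
a_1<b_1<b_2<\nu_+\qquad\text{and}\qquad a_2<b_2 .
\]
The product $Q\ell_1^2$ vanishes at both $b_1$ and $b_2$. Since $w$ is nonincreasing, \eqref{eq:H} yields
\begin{equation}\label{eq:Hb}
H(b_1)\ge H(b_2).
\end{equation}

Let $q$ be the quadratic polynomial with $q(0)=1$, $q'(0)=M_+'(0)$ and $q(b_2)=M_+(b_2)$. It has degree exactly two, as $M_+''>0$ in the present case. For $s\le b_2$, the remainder formula for Hermite interpolation gives
\[
M_+(s)-q(s)=\tfrac16M_+'''(\xi)\,s^2(s-b_2)\le0
\]
with some $\xi\le b_2$. Thus $q\ge M_+>0$ on $(-\infty,b_2]$, and \eqref{eq:goal} will follow from $\int\log q\dd\mu\le0$.

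If the zeros of $q$ are real, they exceed $b_2$ and Lemma~\ref{lem:measure}(a) applies to both linear factors. Otherwise, $q(s)=|1-s/r|^2$ with $\Im r>0$. By \eqref{eq:Hb},
\[
(b_1-a_1)q(b_1)\ \ge\ H(b_1)\ \ge\ H(b_2)=(b_2-a_1)q(b_2).
\]
Lemma~\ref{lem:cubic} and $a_2<b_2$ now give $3\arg(r-a_1)+\arg(r-a_2)\le\pi$, so Lemma~\ref{lem:measure}(b) applies. This proves \eqref{eq:goal}.

\medskip\noindent\emph{Step 4: the remaining term.}
Recall that $|\lambda_j|\le1$. For $|s|<\delta_\tau$ and $i\in\{1,k\}$,
\[
Q(s)-\frac\rho{\ell_i(s)^2}\ \ge\ \tau(1-|s|)-\frac1{(1-|s|)^2}\ >\ 0 .
\]
Hence, $N_\pm$ have no zeros in $(-\delta_\tau,\delta_\tau)$, and $\mu$ is carried by $\{|s|\ge\delta_\tau\}$. Since $\mu$ has mean zero and $-v-\log(1-v)\ge\eta(|v|)$ for all $v<1$,
\[
-\int\log(1-ms)\dd\mu=\int\bigl[-ms-\log(1-ms)\bigr]\dd\mu\ \ge\ \eta(|m|\delta_\tau).
\]
Combining this with \eqref{eq:jensen} and Step~3 completes the proof.\qed

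\section{Higher degrees}\label{sec:higher}

\subsection{Failure of the stochastic bound}

By \eqref{eq:polar}, the upper tail of $W_f$ is governed by the directions $x$ that are parallel to $\nabla f(x)$. A quadratic form has an orthogonal basis of such directions. A cubic form may have only one, and this leads to a counterexample.

\begin{proposition}\label{prop:cubic}
If $f(x,y,z)=2x^3+x(y^2-2z^2)+y(y^2+z^2)$, then
\[
\lim_{t\to\infty}\frac{\Prob(W_f>t)}{\Prob(\chi^2_1/9>t)}=\frac9{10}.
\]
\end{proposition}

\begin{proof}
The partial derivatives are
\[
f_x=6x^2+y^2-2z^2,\qquad f_y=2xy+3y^2+z^2,\qquad f_z=z(2y-4x).
\]
Suppose that $\nabla f=\kappa\cdot(x,y,z)$ at a real point, with $\kappa=0$ allowed. Then
\[
0=zf_y-yf_z=z(6xy+y^2+z^2).
\]
If $z\ne0$, then $z^2=-6xy-y^2$ and $\kappa=2y-4x$, so that $0=f_x-\kappa x=10x^2+10xy+3y^2$. This form is positive definite, which gives $x=y=0$ and then $z=0$, a contradiction. Hence, $z=0$, and $0=yf_x-xf_y=y(4x^2-3xy+y^2)$ implies $y=0$. It follows that $C_f$ is continuous on the sphere and equals one only at $\pm(1,0,0)$.

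On the sphere near $(1,0,0)$, we have $\nabla f/6=(1,y/3,-2z/3)+O(y^2+z^2)$. Therefore,
\[
1-C_f=\bigl(\tfrac23y\bigr)^2+\bigl(\tfrac53z\bigr)^2+o(y^2+z^2),
\qquad\text{while}\qquad 1-x^2=y^2+z^2 .
\]
Both functions are even. Comparing the area of an ellipse with that of a disc, we find
\[
\lim_{u\uparrow1}\frac{\Prob(C_f(U)>u)}{\Prob(U_1^2>u)}=\frac32\cdot\frac35=\frac9{10}.
\]
Now condition on $R$ in $\Prob(R^2C_f(U)>t)$ and $\Prob(R^2U_1^2>t)$. For each $\varepsilon>0$, the event $\{R^2>(1+\varepsilon)t\}$ has probability $o(\Prob(\chi^2_1>t))$. Thus only values of $u=t/R^2$ close to one contribute, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Proposition~\ref{prop:cubic} covers $d=3$. For $d>3$, let $g=f(x_1,x_2,x_3)\,x_4^{d-3}$ with the same cubic $f$. Then
\[
\frac1{W_g}=\frac1{W_f}+\frac{(d-3)^2}{X_4^2}
\]
is a sum of independent terms. For a standard normal $Z$ and $a>0$, we have $\E[e^{-a^2/(2Z^2)}]=e^{-a}$. As $a\to\infty$,
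\[
\E\bigl[e^{-a^2/(2W_f)}\bigr]=\int_0^\infty\Prob(W_f>t)\,\frac{\partial}{\partial t}e^{-a^2/(2t)}\dd t
=\Bigl(\frac9{10}+o(1)\Bigr)e^{-3a}.
\]
This follows from Proposition~\ref{prop:cubic}, because any bounded range $t\le t_0$ contributes at most $e^{-a^2/(2t_0)}=o(e^{-3a})$. Hence, $\E[e^{-a^2/(2W_g)}]<e^{-da}$ for large $a$. The right-hand side is the corresponding expectation for $\chi^2_1/d^2$. Since $t\mapsto e^{-a^2/(2t)}$ is increasing, $W_g\gest\chi^2_1/d^2$ is impossible.
\end{proof}

\subsection{A converse to the theorem of Pillai and Meng}

We restrict $f$ to a random plane and average over rotations of that plane. This device underlies the proofs of Pillai and Meng \cite{pm} and Liu \cite{liu}. Kane \cite{kane} uses it to bound, up to a constant factor, the probability that a Gaussian polynomial is small relative to its derivative. We combine it with the classical proof of Kolmogorov's inequality for conjugate functions (Zygmund \cite[Chapter VII]{zygmund}).

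\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $X$ and $Y$ be independent $\ND_k(0,I)$ vectors, and set
\[
S=\frac{Y^T\nabla f(X)}{d\,f(X)}.
\]
Given $X$, this variable is centered normal with variance $1/(d^2W_f)$. Thus, with $Z$ standard normal, $\E|S|^p=\E|Z|^p\;\E[(d^2W_f)^{-p/2}]$. On the other hand, $\E|Z|^p\,\E|Z|^{-p}=1/\cos(p\pi/2)$, the $p$th absolute moment of the Cauchy distribution. Inequality \eqref{eq:moments} is therefore equivalent to
\begin{equation}\label{eq:kolmogorov}
\cos(p\pi/2)\,\E|S|^p\le1,
\end{equation}
with the same cases of equality.

Let $g(\psi)=f(X\cos\psi+Y\sin\psi)$. By rotation invariance, $g'(\psi)/(d\,g(\psi))\eqdist S$ for every $\psi$. Fix $X$ and $Y$ with $f(X)\ne0$, and factor the binary form $(a,b)\mapsto f(aX+bY)$ over $\mathbb C$. On the circle, each linear factor has the form $\alpha e^{\mathrm i\psi}+\beta e^{-\mathrm i\psi}$. Hence,
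\[
|g(\psi)|=c\prod_{j=1}^d\bigl|1-\zeta_je^{2\mathrm i\psi}\bigr|,\qquad c>0,\quad|\zeta_j|\le1,
\]
where $|\zeta_j|=1$ if and only if the $j$th factor is a multiple of a real linear form. Logarithmic differentiation gives
\[
\frac{g'(\psi)}{d\,g(\psi)}=\Im F(e^{2\mathrm i\psi}),\qquad
F(z)=\frac1d\sum_{j=1}^d\frac{1+\zeta_jz}{1-\zeta_jz}.
\]
In the unit disc $\Re F>0$, so $F^p$ is analytic there, with $F(0)^p=1$. The mean value property of $F^p$ extends to the unit circle by dominated convergence, since $p<1$ and $|1-v\zeta_jz|\ge|1-\zeta_jz|/2$ for $0<v<1$ and $|z|=1$. Evaluating $F$ at $e^{2\mathrm i\psi}$, we obtain
\[
1=\frac1\pi\int_0^\pi|F|^p\cos(p\arg F)\dd\psi\ \ge\ \frac{\cos(p\pi/2)}\pi\int_0^\pi|\Im F|^p\dd\psi .
\]
Taking expectations proves \eqref{eq:kolmogorov}.

If some $|\zeta_j|<1$, then $\Re F>0$ almost everywhere on the circle and the last inequality is strict. Thus (iii) implies that $s\mapsto f(x+sy)$ has only real zeros for almost all $(x,y)$. Lemma~\ref{lem:lines} below then gives (i). That (i) implies (ii) is \eqref{eq:pm}.

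Finally, assume (ii). The function $C_f$ is at most one. At a maximizer of $|f|$ on the sphere, it is continuous and equal to one. By \eqref{eq:polar}, $t^{-1}\log\Prob(W_f>t)\to-d^2/2$ as $t\to\infty$. Hence, $c=1/d^2$, and (iii) follows.
\end{proof}

It remains to supply an elementary fact about real polynomials.

\begin{lemma}\label{lem:lines}
Let $f\ne0$ be homogeneous. If $s\mapsto f(x+sy)$ has only real zeros for almost all $(x,y)\in\R^{2k}$, then $f$ is a product of real linear forms.
\end{lemma}

\begin{proof}
Let $h$ be an irreducible real factor of $f$; it is homogeneous. By Hurwitz's theorem, for \emph{all} real $x$ and $y$, the polynomial $s\mapsto h(x+sy)$ either vanishes identically or has only real zeros. Fix $y$ with $h(y)\ne0$. As $h$ is irreducible, the discriminant of this polynomial is not identically zero in $x$, so for some $x$ its zeros are real and simple. We thus find a real point $x_0$ with $h(x_0)=0$ and $n:=\nabla h(x_0)\ne0$.

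Let $v\perp n$, and suppose that $h(x_0+sv)$ is not identically zero. Then $h(x_0+sv)=cs^l+O(s^{l+1})$ with $c\ne0$ and $l\ge2$. As $\varepsilon\to0$,
\[
\varepsilon^{-l}\,h\bigl(x_0+c\,\varepsilon^ln+\varepsilon sv\bigr)\ \longrightarrow\ c\,\bigl(\|n\|^2+s^l\bigr)
\]
locally uniformly in $s\in\mathbb C$. The limit has a nonreal zero, contrary to Hurwitz's theorem. Hence, $h$ vanishes on $x_0+n^\perp$, which equals $n^\perp$ by Euler's identity. So $n^Tx$ divides $h$, and $h$ is linear.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Combined with the upper bound of Drton and Xiao \cite{dx}, Theorem~\ref{thm:main} places the Wald limit at any quadratic singularity in $k$ variables stochastically between $\chi^2_1/4$ and $\chi^2_k/4$, and both ends are attained. Glonek's hypothesis $\theta_1\theta_2=0$ is thus as conservative as a quadratic singularity can be, at every significance level. By Corollary~\ref{cor:mean}, its limiting rejection probability is also a lower bound on the power against local alternatives.

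For degree three and higher, the law $\chi^2_1/d^2$ characterizes products of linear forms and is extremal for negative moments, but not for tail probabilities. We do not know the infimum of $\Prob(W_{f,\Sigma}>t)$ over all forms of a given degree $d\ge3$. It would also be of interest to know whether $W_{f,\Sigma}\gest c\,\chi^2_1/d^2$ holds with an absolute constant $c>0$.

\begin{thebibliography}{9}

\bibitem{dx}
Drton, M. and Xiao, H. (2016). Wald tests of singular hypotheses. \emph{Bernoulli} \textbf{22} 38--59.

\bibitem{drz}
Dufour, J.-M., Renault, E. and Zinde-Walsh, V. (2025). Wald tests when restrictions are locally singular. \emph{Ann. Statist.} \textbf{53} 457--476.

\bibitem{glonek}
Glonek, G.F.V. (1993). On the behaviour of Wald statistics for the disjunction of two regular hypotheses. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{55} 749--755.

\bibitem{kane}
Kane, D.M. (2012). A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions. arXiv:1204.0543.

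\bibitem{liu}
Liu, T. (2026). Universal Beta incidence angles: Cauchy rigidity and infinite arrangements. arXiv:2609.00603.

\bibitem{pm}
Pillai, N.S. and Meng, X.-L. (2016). An unexpected encounter with Cauchy and L\'evy. \emph{Ann. Statist.} \textbf{44} 2089--2097.

\bibitem{zygmund}
Zygmund, A. (1959). \emph{Trigonometric Series}, Vol.~I, 2nd ed. Cambridge: Cambridge Univ. Press.

\end{thebibliography}

\end{document}
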